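\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\eps}{\varepsilon}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ol}[1]{\overline{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Reduction of dynatomic curves via a residue at infinity}
\author{Claude}
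\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynatomic curves $Y_1(n)$ and $Y_0(n)$ classify the maps $x^m+c$ with a
marked point or cycle of period $n$. Doyle, Krieger, Obus, Pries,
Rubinstein-Salzedo and West showed that each curve has bad reduction at a prime
$p\nmid m$ exactly dividing the discriminant of its branch locus, and that for
$m=2$ the reduction of $Y_0(n)$ at such a prime is still geometrically
irreducible. We give short algebraic proofs of both results. One coefficient of
a Laurent series at $c=\infty$ takes the place of the \'etale fundamental group
and of the combinatorics of the Mandelbrot set. The same argument gives
irreducibility when $p$ divides the discriminant up to $n/2-O(\log n)$ times.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior modulo $p$ of the curves that classify
periodic points of the polynomials $f_c(x)=x^m+c$, where $m\geq2$.

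The curve $Y_1(n)$ classifies pairs consisting of a parameter $c$ and a point
of formal period $n$ for $f_c$. Remembering only the cycle of the point, and
then only the parameter, gives covers $Y_1(n)\to Y_0(n)\to\AA^1$. In
characteristic zero both curves are smooth and irreducible
(\cite{DH}, \cite{Bousch92}, \cite{LS}, \cite{Morton}, \cite{GaoOu}).

In \cite{Morton}, Morton showed that irreducibility persists modulo primes at
which the branch points stay apart. Doyle, Krieger, Obus, Pries,
Rubinstein-Salzedo and West \cite{DKOPRW} treated the first case in which they
do not, namely when $p$ divides the discriminant of the branch locus exactly
once. They found that the reduction is singular, but that for $m=2$ the curve
$Y_0(n)$ stays irreducible. Their proof of irreducibility specializes the
\'etale fundamental group, and rests on a theorem that a certain monodromy graph
survives the removal of two edges. That theorem in turn uses kneading
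sequences, the admissibility criterion of Bruin and Schleicher, and
Milnor--Thurston theory. Doyle and Poonen \cite{DP} later proved uniform
boundedness over function fields by a route that avoids irreducibility modulo
$p$. We know of no other proof of the irreducibility theorem.

Our purpose is to give simpler proofs of these two theorems. For
irreducibility, the idea is as follows. Suppose that the reduction splits into
two pieces. The discriminant allows them to meet in at most one cycle, that is,
in at most $n$ points. On $n$ points, every function is a polynomial of degree
at most $\log_2 n$ in the iterates $x,f_c(x),f_c^2(x),\dots$. On the other
hand, a residue at infinity produces a function on the intersection that
requires degree close to $n$.

The results are stated in \S\ref{Ssummary}, and the background that we quote is
collected in \S\ref{Scurves}. Two lemmas on discriminants occupy
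\S\ref{Sprelims}. Bad reduction is proved in \S\ref{Sbad}. Irreducibility is
deduced in \S\ref{Sirred} from the properties of the residue, which are
established in \S\ref{Sresidue}.

\section{Organization and summary of main results}\label{Ssummary}

The finite branch points of $Y_1(n)\to\AA^1$ are the roots of a polynomial
$\delta_n(1,c)\in\ZZ[c]$, and those of $Y_0(n)\to\AA^1$ are the roots of a
factor $\Delta_{n,n}(c)$; see Definition~\ref{Ddelta}. Put
\[
D_n=\disc\delta_n(1,c),\qquad D_{n,n}=\disc\Delta_{n,n}(c).
\]
We write $v_p$ for the $p$-adic valuation and $\omega(n)$ for the number of
distinct primes dividing $n$. A curve has \emph{bad reduction} at $p$ if its
reduction modulo $p$ is not smooth.

\subsection{Bad reduction}

\begin{thmx}\label{TA}
Let $f_c(x)=x^m+c$, and let $p\nmid m$ be prime.
\begin{enumerate}
\item If $v_p(D_{n,n})=1$, then $Y_0(n)$ has bad reduction at $p$. More
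precisely, the reduction has exactly one singular point, an ordinary node.
\item If $v_p(D_n)=1$, then $Y_1(n)$ has bad reduction at $p$.
\end{enumerate}
\end{thmx}

Apart from the description of the singularity, this is
\cite[Theorem A]{DKOPRW}. The proof also covers the more general families of
\cite[Theorem 7.2]{DKOPRW}; see Remark~\ref{RH}.

\subsection{Irreducible reduction}

\begin{thmx}\label{TB}
Let $f_c(x)=x^2+c$, let $p$ be an odd prime, and put $v=v_p(D_{n,n})$. Suppose
that
\[
v\leq1\qquad\text{or}\qquad \omega(n)+2v+\log_2(nv)<n.
\]
Then $Y_0(n)$ is geometrically irreducible modulo $p$. If moreover $p\nmid n$,
then so is $Y_1(n)$.
\end{thmx}

The case $v=1$ is \cite[Theorem B and Corollary 8.4]{DKOPRW}. The second
condition allows $v$ up to $n/2-O(\log n)$. For comparison, the computations
reported in \cite[Remark 8.6]{DKOPRW} suggest the range $v\leq n/2$ for odd $n$
and $v\leq n/4$ for even $n$.

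\begin{rem}
We use no result proved in \cite{DKOPRW}. In particular, we neither use nor
reprove its theorem on the monodromy graph, and we do not revisit its results
on good reduction. Complex dynamics enters only through the standard facts
about characteristic zero in Theorem~\ref{Tknown}, which \cite{DKOPRW} also
takes as known.
\end{rem}

\section{Dynatomic modular curves}\label{Scurves}

\subsection{Dynatomic polynomials and curves}

A general reference is \cite[Chapter 4]{Silverman}. Put
\[
\Psi_n(x,c)=f_c^n(x)-x,\qquad \Phi_n(x,c)=\prod_{d\mid n}\Psi_d(x,c)^{\mu(n/d)}.
\]
Then $\Phi_n\in\ZZ[c,x]$ is monic in $x$, and $\Psi_n=\prod_{d\mid n}\Phi_d$.
The curve $Y_1(n)$ is defined by $\Phi_n=0$. It has the automorphism
$\sigma(x,c)=(f_c(x),c)$ of order $n$, and $Y_0(n)=Y_1(n)/\langle\sigma\rangle$.

Fix a prime $p\nmid m$. Let $k=\ol{\FF}_p$, let $R$ be the ring of Witt vectors
of $k$, and let $K$ be the fraction field of $R$. The coordinate rings of
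$Y_1(n)$ and $Y_0(n)$ over $R$ are
\[
\mcO_1=R[c,x]/(\Phi_n),\qquad \mcO_0=\mcO_1^{\sigma}.
\]
A bar denotes reduction modulo $p$, or modulo the maximal ideal in an extension
of $R$. The (geometric) reduction of $Y_i(n)$ is $\Spec\ol{\mcO}_i$. One may
instead reduce first and then divide by $\sigma$. This can give a different
curve when $p\mid n$, but both theorems hold for it too; see
Remark~\ref{Rquotient}.

\subsection{Parabolic parameters}

\begin{defn}[\cite{MV}]\label{Ddelta}
Let $\delta_n(t,c)=\prod(t-\lambda)$, where $\lambda$ runs over the multipliers
of the $n$-cycles of the generic map $f_c$. Let $C_j$ be the $j$-th cyclotomic
polynomial. For a proper divisor $d$ of $n$, put
$\Delta_{n,d}(c)=\res_t(C_{n/d}(t),\delta_d(t,c))$. Define $\Delta_{n,n}$ by
$\delta_n(1,c)=\prod_{d\mid n}\Delta_{n,d}(c)$.
\end{defn}

\begin{thm}\label{Tknown}
Let $f_c(x)=x^m+c$ and $p\nmid m$.
\begin{enumerate}
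\item Each $\Delta_{n,d}$ lies in $\ZZ[c]$. With $d$ ranging over the proper
divisors of $n$,
\[
\res_x(\Phi_n,\Phi_d)=\pm\Delta_{n,d}^{\,d},\qquad
\disc_x\Phi_n=\pm\Delta_{n,n}^{\,n}\prod_d\Delta_{n,d}^{\,n-d}.
\]
\item The leading coefficient of each $\Delta_{n,d}$ is prime to $p$.
\item In characteristic zero, $Y_1(n)$ is smooth and $\delta_n(1,c)$ has simple
roots.
\item Over $\ol K$, if $d\mid n$ and $\gamma$ is a root of $\Delta_{n,d}$, then
the multiple roots of $\Phi_n(x,\gamma)$ form a single cycle of exact period
$d$. The cover $Y_0(n)\to\AA^1$ has one ramification point, of index $2$, above
each root of $\Delta_{n,n}$, and has no others.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is \cite[Theorem A]{MV}, and (2) is in \cite[p.~331]{Morton}. For (3),
see \cite[Expos\'e XIV]{DH} and \cite[Theorem 1.1]{GaoOu} for smoothness, and
\cite[Proposition 3.2]{MV}, \cite{Bousch92}, \cite{LS} for the roots. Part (4)
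is \cite[Proposition 9]{Morton} and its proof; the case $m=2$ is summarized in
\cite[\S4]{Krumm}.
\end{proof}

\begin{rem}\label{RH}
The proof of Theorem~\ref{TA} uses only the four statements above. By
\cite{MV} and \cite{Morton}, they hold for any family $f(x,c)$ satisfying
Morton's hypothesis (H), provided that $Y_1(n)$ is smooth in characteristic
zero and $p\nmid m\disc f(x,1)$. Here $m$ is the integer in (H) for which
$f(x,u^m)$ is homogeneous. These are the assumptions of
\cite[Theorem 7.2]{DKOPRW}.
\end{rem}

\section{Preliminaries on discriminants}\label{Sprelims}

The two lemmas of this section are variants of
\cite[Lemmas 7.5 and 7.6]{DKOPRW}.

\begin{lemma}\label{Ldisc}
The $R[c]$-algebra $\mcO_0$ is finite and locally free, with discriminant ideal
$(\Delta_{n,n})$. The natural map $\ol{\mcO}_0\to(\ol{\mcO}_1)^\sigma$ is
injective, and becomes an isomorphism over $k(c)$.
\end{lemma}

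\begin{proof}
The module $\mcO_0$ is the kernel of the endomorphism $\sigma-1$ of a finite
free module over the two-dimensional regular ring $R[c]$, so it is projective.
If $ph$ is $\sigma$-invariant then so is $h$, which gives the injectivity.

By Theorem~\ref{Tknown}(1) and (2), $\mcO_1$ is \'etale over the localization
of $R[c]$ at $(p)$. Over that ring, $\mcO_0$ is therefore \'etale as well, and
its formation commutes with reduction. This gives the isomorphism over $k(c)$,
and shows that the discriminant of $\mcO_0$ is not divisible by $p$. Over $K$,
the curve $Y_0(n)$ is smooth, and Theorem~\ref{Tknown}(3) and (4) show that the
discriminant is a constant multiple of $\Delta_{n,n}$. By
Theorem~\ref{Tknown}(2), the constant is a unit.
\end{proof}

\begin{lemma}\label{Lgcd}
Let $\Delta\in R[c]$ have unit leading coefficient, and put
$v=v_p(\disc\Delta)$. Then $\deg\gcd(\ol\Delta,\ol\Delta{}')\leq v$. If $v=1$,
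then $p$ is odd and
\[
\Delta=\bigl((c-a)^2-b\bigr)\Delta_1
\]
with $a,b\in R$ and $\Delta_1\in R[c]$, where $v_p(b)=1$, the polynomial
$\ol\Delta_1$ has simple roots, and $\ol\Delta_1(\ol a)\neq0$.
\end{lemma}

\begin{proof}
Up to a unit, $\disc\Delta$ is the determinant of multiplication by $\Delta'$
on $R[c]/(\Delta)$. So $R[c]/(\Delta,\Delta')$ has length $v$, and its
reduction has dimension $\deg\gcd(\ol\Delta,\ol\Delta{}')$. If $v=1$, then
$\ol\Delta$ has exactly one multiple root, and this is a simple root of
$\ol\Delta{}'$. Hence the root is double and $p\neq2$. Hensel's lemma and
completing the square give the factorization, and then $v=v_p(b)$.
\end{proof}

\section{Bad reduction}\label{Sbad}

\begin{proof}[Proof of Theorem~\ref{TA}(1)]
Apply Lemma~\ref{Lgcd} to $\Delta=\Delta_{n,n}$. Let $\mfm$ be a maximal ideal
of $R[c]$ containing $p$. If $\Delta\notin\mfm$, then $\mcO_0$ is \'etale above
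$\mfm$ by Lemma~\ref{Ldisc}.

Suppose that $\Delta\in\mfm$. The factorization in Lemma~\ref{Lgcd} shows that
$\Delta\notin\mfm^2$. Since $\Delta$ is the determinant of the trace form, this
form has corank exactly one on the fiber $\mcO_0/\mfm\mcO_0$. The fiber is
therefore nonreduced, and its nilradical, which lies in the kernel of the form,
has dimension one. So the fiber is the product of $k[y]/(y^2)$ and some copies
of $k$.

Let $\Lambda$ be the completion of $R[c]$ at $\mfm$. The decomposition of the
fiber lifts, so $\mcO_0\otimes\Lambda$ is the product of a quadratic algebra
and some copies of $\Lambda$. As $p$ is odd, comparing discriminants shows that
the quadratic algebra is
\[
\Lambda[y]/(y^2-\eta\Delta),\qquad \eta\in\Lambda^\times.
\]
Modulo $p$, this is smooth at a simple root of $\ol\Delta$ and is an ordinary
node at the unique double root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}(2)]
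Apply Lemma~\ref{Lgcd} to $\Delta=\delta_n(1,c)$, and put $\pi=\sqrt b$, a
uniformizer of the discrete valuation ring $R[\pi]$. The element $\gamma=a+\pi$
and its conjugate $\gamma'=a-\pi$ are roots of the same factor $\Delta_{n,d}$.
Since $\ol a$ is only a double root of $\ol\Delta$, no other $\Delta_{n,j}$
vanishes at $\ol a$.

Let $\xi$ be a multiple root of $\Phi_n(x,\gamma)$. It is integral over $R$,
and it has exact period $d$ by Theorem~\ref{Tknown}(4). If $\ol\xi$ had exact
period $j<d$, it would be a common root of $\Phi_j(x,\ol a)$ and
$\Phi_n(x,\ol a)$, and Theorem~\ref{Tknown}(1) would give
$\Delta_{n,j}(\ol a)=0$. So the $d$ multiple roots have distinct residues. The
Galois group of $\ol K/K(\pi)$ permutes them and acts trivially on $k$, so it
fixes each of them. Thus $\xi\in R[\pi]$.

The conjugate point $(\xi',\gamma')$ lies on $Y_1(n)$ and is congruent to
$(\xi,\gamma)$ modulo $\pi$. Both $\Phi_n$ and $\partial\Phi_n/\partial x$
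vanish at $(\xi,\gamma)$, so Taylor's formula gives
\[
0=\Phi_n(\xi',\gamma')\equiv
-2\pi\,\frac{\partial\Phi_n}{\partial c}(\xi,\gamma)\pmod{\pi^2}.
\]
As $p$ is odd, $\partial\Phi_n/\partial c$ also vanishes at $(\ol\xi,\ol a)$,
and this point is singular.
\end{proof}

\begin{rem}\label{Rquotient}
The map $\Spec(\ol{\mcO}_1)^\sigma\to\Spec\ol{\mcO}_0$ is finite and birational
by Lemma~\ref{Ldisc}, so one of these curves is irreducible if and only if the
other is. It is also bijective on closed points, which on both sides are the
$\sigma$-orbits of closed points of $\Spec\ol{\mcO}_1$. A node has two
preimages in the normalization. So in Theorem~\ref{TA}(1), the curve
$\Spec(\ol{\mcO}_1)^\sigma$ is not the normalization, and is singular too.
\end{rem}

\section{Irreducibility of the reduction}\label{Sirred}

From now on $f_c(x)=x^2+c$ and $p$ is odd, and polynomials have coefficients in
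$k$. Put $x_i=f_c^i(x)\in k[c,x]$. This polynomial is monic of degree $2^i$ in
$x$.

\begin{defn}
A polynomial has \emph{weight at most $w$} if it is a $k$-linear combination of
products $c^ax_{i_1}\cdots x_{i_b}$ with $2a+b\leq w$. We write $I$ for the
ideal of $k[c,x]$ generated by $\Psi_n/\Phi_n$.
\end{defn}

Theorem~\ref{TB} rests on the following statement, whose proof in
\S\ref{Sresidue} is independent of \S\S\ref{Sprelims}--\ref{Sirred}.

\begin{thm}\label{Tres}
Let $n\geq3$, and let $e\neq0,1$ be a $\sigma$-invariant idempotent of
$k(c)[x]/(\Phi_n)$. Let $\mfb$ be the ideal of all $h\in k[c,x]$ such that
$he\in\ol{\mcO}_1$. There is a $k$-linear map $\rho\colon k[c,x]\to k$ with the
following properties.
\begin{enumerate}
\item $\rho$ vanishes on $I\mfb$.
\item $\rho$ vanishes on polynomials of weight at most $n-3$.
\item There is a $g\in I$ of weight at most $\omega(n)$ such that $\rho$ does
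not vanish on $g\,k[c,x]$.
\end{enumerate}
\end{thm}

We first show that $\mfb$ is large when $v=v_p(D_{n,n})$ is small.

\begin{lemma}\label{Lconductor}
For some integer $s$ with $0\leq s\leq v$, the ideal $\mfb$ contains a monic
element of $k[c]$ of degree $s$ and a monic element of $k[x]$ of degree at most
$ns$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Ldisc}, $e\in\ol{\mcO}_0\otimes k(c)$. So
$\ol{\mcO}_0\subseteq\ol{\mcO}_0+\ol{\mcO}_0e$ are finite free $k[c]$-algebras
of the same rank. Let $q(c)$ be the monic determinant of this inclusion, and
put $s=\deg q$. Then $q\in\mfb$. Comparing discriminants shows that $q^2$
divides $\ol\Delta_{n,n}$, so $s\leq v$ by Lemma~\ref{Lgcd}.

The cokernel of the inclusion has dimension $s$ and is generated by $e$. Hence
$\mfa=\{h\in\ol{\mcO}_0: he\in\ol{\mcO}_0\}$ has codimension $s$ in
$\ol{\mcO}_0$. The elements $1,x,\dots,x^{n-1}$ span $\ol{\mcO}_1$ over
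$\ol{\mcO}_0$, because $x$ is a root of
$\prod_{i<n}(X-x_i)\in\ol{\mcO}_0[X]$. Therefore
\[
\dim_k k[c,x]/\mfb\leq\dim_k\ol{\mcO}_1/\mfa\ol{\mcO}_1\leq ns,
\]
and $1,x,\dots,x^{ns}$ are linearly dependent modulo $\mfb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB} for $Y_0(n)$]
The cases $n\leq2$ are clear, since $\Phi_1$ and $\Phi_2$ are linear in $c$.
Let $n\geq3$, and suppose that $\Spec\ol{\mcO}_0$ is reducible. Then
$\ol{\mcO}_0\otimes k(c)$ contains an idempotent $e\neq0,1$. Take $\mfb$ and
$\rho$ as in Theorem~\ref{Tres}, and $s$ as in Lemma~\ref{Lconductor}. Parts
(1) and (3) of that theorem show that $\mfb\neq(1)$, so $1\leq s\leq v$.

If $j=\sum_{i\in S}2^i$ in binary, put $M_j=\prod_{i\in S}x_i$. (Such products
are a familiar basis; compare \cite{Bousch96}.) Then $M_j$ is monic of degree
$j$ in $x$, and has weight at most $|S|\leq\log_2(j+1)$. By
Lemma~\ref{Lconductor}, the products $c^aM_j$ with $a<s$ and $j<ns$ span
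$k[c,x]/\mfb$ over $k$. They have weight at most $2s-2+\log_2(ns)$. Parts (1)
and (2) of Theorem~\ref{Tres} now give:
\begin{equation}\label{Ekey}
\text{if $g\in I$ has weight at most $w$ and $w+2s+\log_2(ns)<n$, then
$\rho(g\,k[c,x])=0$.}
\end{equation}
This contradicts part (3) if $\omega(n)+2v+\log_2(nv)<n$.

That inequality holds when $v=1$ and $n\geq7$: use $\omega(n)=1$ for $n=7,8$,
and $\omega(n)\leq\log_2n$ for $n\geq9$. It remains to consider $s=v=1$ and
$3\leq n\leq6$.

\emph{Case $n=3,4$.} Up to sign, $\Delta_{3,3}=4c+7$ and
$\Delta_{4,4}=(4c+3)^3+108$ \cite{MV}. Their discriminants are $1$ and
$-2^{16}3^9$, so $v=1$ does not occur.

\emph{Case $n=5$.} Here $I=(x_1-x_0)$. By Lemma~\ref{Lconductor}, $I/I\mfb$ is
spanned over $k$ by any five elements of $I$ that are monic in $x$ of degrees
$2,3,4,5,6$. We may take
\[
x_1-x_0,\quad (x_1-x_0)x_0,\quad x_2-x_1,\quad (x_2-x_1)x_0,\quad (x_2-x_1)x_1.
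\]
These have weight at most $2=n-3$. So $\rho(I)=0$, contrary to part (3).

\emph{Case $n=6$.} Here $I$ is generated by
$\Psi_3\Phi_2=(x_3-x_0)(x_1+x_0+1)$. The polynomials
\[
t=x_4+x_3-x_1-x_0,\qquad t'=x_5+x_4-x_2-x_1
\]
vanish on points of period $2$ or $3$, so they lie in $I$. They generate $I$,
because the relations $x_i^2=x_{i+1}-c$ give
\[
2(x_3-x_0)(x_1+x_0+1)=(2+x_4-x_3+x_1+x_0)\,t-t'.
\]
Applying \eqref{Ekey} to $t$ and $t'$ with $w=1$ gives $\rho(I)=0$, again
contrary to part (3).
\end{proof}

As in \cite[Theorem D]{DKOPRW}, we pass to $Y_1(n)$ by finding a smooth point
fixed by $\sigma$.

\begin{proof}[Proof of Theorem~\ref{TB} for $Y_1(n)$]
We may assume that $n>1$. On the curve of fixed points $c=x-x^2$, the
polynomial $\Psi_d/\Psi_1$ restricts to $1+2x+\dots+(2x)^{d-1}$. Hence
$\Phi_n(x,x-x^2)=C_n(2x)$. Since $p\nmid2n$, this has a simple root in $k$,
which gives a smooth point of $\Spec\ol{\mcO}_1$ fixed by $\sigma$. The unique
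irreducible component through this point is stable under $\sigma$. But $\sigma$
permutes the components transitively, because the reduction of $Y_0(n)$ is
irreducible. So there is only one component.
\end{proof}

\section{The residue at infinity}\label{Sresidue}

This section proves Theorem~\ref{Tres}. The method is the classical one that
derives Cayley--Bacharach theorems from the Euler--Jacobi formula (see
\cite{EGH}), here in the one-variable form of Lagrange interpolation.

\subsection{Periodic points at infinity}

A \emph{word} is an element $\eps\in\{\pm1\}^{\ZZ/n\ZZ}$. It is
\emph{primitive} if no nontrivial rotation fixes it, that is, if it does not
have period $n/\ell$ for any prime $\ell\mid n$. Put $c=-u^2$. The following
description is standard; see \cite[Lemma 1]{Morton} or \cite[Lemma 4.2]{DP}.

\begin{lemma}\label{Lroots}
The polynomial $\Psi_n$ has $2^n$ distinct roots $\alpha_\eps\in k((1/u))$,
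indexed by the words, with
\[
x_i(\alpha_\eps)=\eps_iu+O(1),\qquad
\frac{\partial\Psi_n}{\partial x}(\alpha_\eps)=\pm2^nu^n+O(u^{n-1}).
\]
The map $f_c$ acts on the indices by rotation, and $u\mapsto-u$ acts by
$\eps\mapsto-\eps$. The roots of $\Phi_n$ correspond to the primitive words.
\end{lemma}

\begin{proof}
With $x_i=uy_i$, the equations of a cycle become $y_i^2-1=y_{i+1}/u$ for
$i\in\ZZ/n\ZZ$. By Hensel's lemma, for each word $\eps$ they have a unique
solution in $k[[1/u]]$ with $y_i\equiv\eps_i$. This gives $2^n$ distinct roots.
The derivative is $\prod_{i<n}(2x_i)-1$, and the other assertions follow from
uniqueness.
\end{proof}

\subsection{Primitive words}

The move used in part (1) of the next lemma is essentially the ``successor'' of
\cite[\S9]{DKOPRW}, which goes back to Buff and Tan Lei \cite{BT}.

\begin{lemma}\label{Lwords}
Let $n\geq3$, and let $A$ be a nonempty proper subset of the set of primitive
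words that is stable under rotation.
\begin{enumerate}
\item There are primitive words $\eps\in A$ and $\eps'\notin A$ that differ in
exactly one position $j$.
\item There is a tree with vertex set $(\ZZ/n\ZZ)\setminus\{j\}$ that contains,
for each prime $\ell\mid n$, an edge $E_\ell=\{a,a+n/\ell\}$ with
$\eps_a\neq\eps_{a+n/\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a primitive word with at least two entries $-1$, change the $-1$ that
follows a longest cyclic run of entries $+1$. The new word is nonconstant and
has a unique longest run of entries $+1$, so it is primitive. Repeating this
joins every primitive word to a word with a single $-1$. The words with a
single $-1$ are rotations of one another, so all or none of them lie in $A$.
Hence some step passes between $A$ and its complement.

(2) Suppose that there is no choice of $E_\ell$ avoiding $j$. Then $\eps$ is
constant on each coset of $(n/\ell)\ZZ/n\ZZ$, once $j$ is removed. So one of
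$\eps$ and $\eps'$ has period $n/\ell$, a contradiction.

The edges $E_\ell$ are distinct and contain no cycle. Indeed, a repetition or a
cycle would give a nonempty sum $\sum\pm n/\ell$ equal to zero in $\ZZ/n\ZZ$,
whereas the summands have distinct prime orders. So these edges extend to a
spanning tree.
\end{proof}

\subsection{Proof of Theorem~\ref{Tres}}

Let $A$ be the set of primitive words $\theta$ with $e(\alpha_\theta)=1$. It is
a nonempty proper subset of the set of primitive words. It is stable under
rotation because $e$ is $\sigma$-invariant, and under negation because $e$ is
defined over $k(c)$. For $F\in k[c,x]$, define
\[
\rho(F)=\text{the coefficient of $u^{-2}$ in }
\sum_{\theta\in A}
\frac{F(\alpha_\theta)}{(\partial\Psi_n/\partial x)(\alpha_\theta)}.
\]

(1) Let $g\in I$ and $h\in\mfb$, and choose $H\in k[c,x]$ representing $he$.
Then $gH$ agrees with $gh$ at $\alpha_\theta$ for $\theta\in A$, and vanishes
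at every other root of $\Psi_n$. So the sum defining $\rho(gh)$ is the sum of
$gH/(\partial\Psi_n/\partial x)$ over all roots of $\Psi_n$. By Lagrange
interpolation, this is the coefficient of $x^{2^n-1}$ in the remainder of $gH$
on division by $\Psi_n$. It lies in $k[c]$, so it has no term in $u^{-2}$.

(2) If $F$ has weight at most $n-3$, then every term of the sum is $O(u^{-3})$
by Lemma~\ref{Lroots}.

(3) Take $\eps$, $\eps'$, $j$ and the tree from Lemma~\ref{Lwords}. Represent
the vertices by integers between $0$ and $n-1$, and form the product over the
$n-2$ edges of the tree,
\[
G=\prod_{\{a,b\}}(x_a+\eps_a\eps_bx_b).
\]
Let $g$ be the product of the $\omega(n)$ factors that come from the edges
$E_\ell$. The factor for $E_\ell$ is $x_a-x_b$ with $a\equiv b\pmod{n/\ell}$,
so it vanishes at all points of period $n/\ell$. Thus $g$ vanishes at every
root of $\Psi_n/\Phi_n$, and so $g\in I$. It suffices to show that
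$\rho(G)\neq0$.

By Lemma~\ref{Lroots},
\[
G(\alpha_\theta)=u^{n-2}\prod_{\{a,b\}}(\theta_a+\eps_a\eps_b\theta_b)+O(u^{n-3}).
\]
The product is nonzero exactly when $\theta_a\eps_a$ is constant along the
tree, that is, when $\theta\in\{\pm\eps,\pm\eps'\}$. Of these four words, only
$\eps$ and $-\eps$ lie in $A$. The term for $\eps$ contributes
$\pm2^{n-2}/2^n=\pm1/4$ to $\rho(G)$. The term for $-\eps$ is obtained from it
by $u\mapsto-u$, so it contributes the same amount. Hence
$\rho(G)=\pm1/2\neq0$. \qed

\end{document}
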